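\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[A short proof of strong spatial mixing]{A short proof of strong spatial mixing\\ for repulsive point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Michelen and Perkins that a Gibbs point process with a finite-range, repulsive pair potential $\phi$ has strong spatial mixing at all activities $\lam<e/\Delta_\phi$, where $\Delta_\phi$ is the potential-weighted connective constant. The proof uses a single identity for a ratio of partition functions, twice.
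\begin{enumerate}
\item The identity writes the square root of a density as a Gaussian function of an $L^2$ norm, so that contraction follows from the triangle inequality.
\item It bounds the likelihood ratio of two projected measures, which gives the total variation estimate directly and with explicit constants.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Gibbs point processes describe particles in $\R^d$ that interact through a potential; see~\cite{Ruelle} for the classical theory. At low activity such a system should behave like a gas. In particular, the particles in one region should hardly feel changes made far away. Strong spatial mixing is a uniform and quantitative form of this statement. It leads to formulas for the pressure and surface pressure, to rapid mixing of block dynamics~\cite{MP-SSM}, and to efficient perfect sampling~\cite{AGPP}.

Michelen and Perkins~\cite{MP-SSM} proved strong spatial mixing for every finite-range, repulsive potential up to a threshold given by a connective constant. Their argument relies on two earlier papers~\cite{MP-an,MP-CC}. We prove the same theorem in about two pages, starting from the definitions.

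Throughout, $\phi:\R^d\to[0,+\infty]$ is a measurable pair potential with $\phi(x)=\phi(-x)$. It is \emph{repulsive} because it is nonnegative. We assume that it has \emph{range at most} $r>0$, meaning that $\phi(x)=0$ for $\|x\|>r$. The hard sphere model and the Strauss process are the standard examples. Put
\[
f(x)=1-e^{-\phi(x)},\qquad C_\phi=\int_{\R^d}f(x)\,dx<\infty ,
\]
with the conventions $e^{-\infty}=0$ and $0\cdot\infty=0$. Let $V_0=1$, and for $k\ge1$ let
\begin{equation}\label{eqVk}
V_k=\int_{(\R^d)^k}\prod_{j=1}^k f(v_j-v_{j-1})
\exp\Big(-\sum_{i=0}^{j-2}\one_{\|v_j-v_i\|<\|v_{i+1}-v_i\|}\,\phi(v_j-v_i)\Big)\,dv_1\cdots dv_k ,
\end{equation}
where $v_0=0$. By translation invariance, any other choice of $v_0$ gives the same value. Dropping the terms with $i<k<j$ from the exponents shows that $V_{k+\ell}\le V_kV_\ell$. Hence the \emph{potential-weighted connective constant} of~\cite{MP-CC},
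\[
\Delta_\phi=\lim_{k\to\infty}V_k^{1/k},
\]
exists and is at most $V_1=C_\phi$.

\subsection{Strong spatial mixing}

An \emph{activity function} is an integrable function $\bl:\R^d\to[0,\infty)$. It gives a finite set $\eta\subset\R^d$ the weight
\[
W_{\bl}(\eta)=\prod_{x\in\eta}\bl(x)\prod_{\{x,y\}\subseteq\eta}e^{-\phi(x-y)},
\]
where the second product is over pairs of distinct points. We integrate over finite sets by the rule
\[
\int F(\eta)\,d\eta=\sum_{n\ge0}\frac1{n!}\int_{(\R^d)^n}F(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
The \emph{partition function} and the \emph{Gibbs point process} are then
\[
Z(\bl)=\int W_{\bl}(\eta)\,d\eta,\qquad \mu_{\bl}(d\eta)=\frac{W_{\bl}(\eta)}{Z(\bl)}\,d\eta .
\]
Note that $1\le Z(\bl)\le \exp(\int\bl)<\infty$.

Let $\Lam\subset\R^d$ be measurable, with volume $|\Lam|$. We write $\mu_{\bl}^\Lam$ for the law of $\bX\cap\Lam$ when $\bX$ has law $\mu_{\bl}$, and set
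\[
\|\mu_{\bl}-\mu_{\bl'}\|_\Lam=\sup_A\big|\mu_{\bl}^\Lam(A)-\mu_{\bl'}^\Lam(A)\big| ,
\]
the supremum being over all events. We also write $\supp(\bl-\bl')=\{x:\bl(x)\neq\bl'(x)\}$.

\begin{defn}[\cite{MP-SSM}]\label{defSSM}
The potential $\phi$ has \emph{strong spatial mixing with activities bounded by $\lam$} if there are $\alpha,\beta>0$ such that
\[
\|\mu_{\bl}-\mu_{\bl'}\|_\Lam\le\alpha|\Lam|\,e^{-\beta\dist(\Lam,\,\supp(\bl-\bl'))}
\]
for all bounded measurable $\Lam\subset\R^d$ and all activity functions $\bl,\bl'\le\lam$.
\end{defn}

\begin{theorem}[Michelen--Perkins~\cite{MP-SSM}]\label{thmSSM}
Let $\phi$ be a finite-range, repulsive potential and let $0\le\lam<e/\Delta_\phi$. Then $\phi$ has strong spatial mixing with activities bounded by $\lam$.
\end{theorem}

Our proof gives an explicit estimate, valid for every $\lam\ge0$ and every integer $k\ge0$. Set
\[
\eps_k=2\lam\,(\lam/e)^{k/2}\sqrt{V_k}.
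\]
If $\bl,\bl'\le\lam$ and $\dist(\Lam,\supp(\bl-\bl'))>kr$, then
\begin{equation}\label{eqExplicit}
\|\mu_{\bl}-\mu_{\bl'}\|_\Lam\le(1+\lam C_\phi)\,\eps_k\,|\Lam| .
\end{equation}

Before~\cite{MP-SSM}, strong spatial mixing was known for $\lam<1/(eC_\phi)$ by convergence of the cluster expansion~\cite{Groeneveld}, and for hard spheres with $\lam<2/C_\phi$ by a Markov chain argument~\cite{HPP}. More recently, G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS} deduced it from a spectral gap for birth--death dynamics, at activities below a threshold $\lam_{\mathrm{spec}}$. For hard spheres in high dimension their threshold is far larger than $e/C_\phi$. For general potentials their range and that of Theorem~\ref{thmSSM} are not comparable (see~\cite{KVZ}), and their final passage to total variation uses the machinery of~\cite{MP-SSM}. Kuchukova, Vempala and Zhang~\cite{KVZ} obtained a spectral gap for all $\lam<e/\Delta_\phi$, taking as input either Theorem~\ref{thmSSM} or the bounds on complex densities from~\cite{MP-CC}.

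\subsection{Methods}

The proof in~\cite{MP-SSM} has two stages. The first shows that one-point densities depend weakly on distant activities. It uses a recursion from~\cite{MP-an} and an analysis of tree recursions from~\cite{MP-CC}, which are continuum versions of the methods of Weitz~\cite{Weitz} and of Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin~\cite{SSSY}. The second stage passes to total variation. It factors the projected measure into a $k$-point density and a void probability, and expresses both through one-point densities. It then turns additive errors into multiplicative ones by bounding densities from below, and sums the accumulated errors using Poisson domination.

Our main simplification is to remove this factorization and everything that depends on it. The likelihood ratio of two projected measures involves only quotients $Z(\bl)/Z(\bl g)$ with $0\le g\le1$. The logarithm of such a quotient is a \emph{linear} expression in one-point densities (Lemma~\ref{lemSweep}). Additive errors in the densities therefore bound the log-likelihood ratio directly (Lemma~\ref{lemRatio}), and a first moment finishes the proof.

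The same identity contains the recursion needed for the first stage. Here the underlying ideas are those of Michelen and Perkins. The radial interpolation comes from~\cite{MP-an}, and Lemma~\ref{lemSweep} is a common generalization, for nonnegative activities, of Lemma~7 and Theorem~8 of that paper. Proposition~\ref{propDecay}, and the use of square roots to prove it, come from~\cite[Lemmas 23 and 26]{MP-CC}. The contraction behind it has previously been obtained by differentiating along a segment in function space and applying Cauchy--Schwarz (see also~\cite[Section 4]{He}). We observe that it is just the statement that $u\mapsto e^{-\|u\|^2/2}$ is $e^{-1/2}$-Lipschitz on any normed space. We iterate it on the densities themselves, so no auxiliary tree recursions are needed. No result from these papers is assumed below.

\subsection{Outline}

Section~\ref{secPrelim} proves the identity and the estimate for densities. Section~\ref{secSSM} bounds the likelihood ratio and proves Theorem~\ref{thmSSM}.

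\section{Preliminaries}\label{secPrelim}

For a finite set $\eta$ let $\phi_\eta(y)=\sum_{x\in\eta}\phi(y-x)$, and abbreviate $\phi_{\{v\}}$ to $\phi_v$. For disjoint finite sets $\eta$ and $\xi$, the definition of the weights gives
\begin{equation}\label{eqSplit}
W_{\bl}(\eta\cup\xi)=W_{\bl}(\eta)\,W_{\bl e^{-\phi_\eta}}(\xi).
\end{equation}
The \emph{one-point density} at $v\in\R^d$ is
\[
\rho_{\bl}(v)=\bl(v)\,\frac{Z(\bl e^{-\phi_v})}{Z(\bl)} .
\]
Since $\phi\ge0$, we have $0\le\rho_{\bl}(v)\le\bl(v)$.

For measurable $F\ge0$ we have the Georgii--Nguyen--Zessin equation
\begin{equation}\label{eqGNZ}
\int W_{\bl}(\eta)\sum_{w\in\eta}F(w,\eta\setminus\{w\})\,d\eta
=\int_{\R^d}\bl(w)\int W_{\bl e^{-\phi_w}}(\xi)\,F(w,\xi)\,d\xi\,dw .
\end{equation}
Indeed, the $n$ points of an $n$-tuple contribute equally on the left, which turns $1/n!$ into $1/(n-1)!$, and then \eqref{eqSplit} applies. Taking $F(w,\xi)=\one_{w\in\Lam}$ shows that, for $\bl\le\lam$,
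\begin{equation}\label{eqMean}
\E_{\mu_{\bl}}\,\#(\bX\cap\Lam)=\int_\Lam\rho_{\bl}(w)\,dw\le\lam|\Lam| .
\end{equation}

We now compute the effect of multiplying the activity by a function $g$, by switching $g$ on in a growing ball.

\begin{lemma}\label{lemSweep}
Let $\bl$ be an activity function, let $g:\R^d\to[0,1]$ be measurable, and let $v\in\R^d$. For $s\ge0$, let $g_s$ equal $g$ on $\{x:\|x-v\|<s\}$ and $1$ elsewhere. Then
\[
\log\frac{Z(\bl)}{Z(\bl g)}=\int_{\R^d}(1-g(w))\,\rho_{\bl g_{\|w-v\|}}(w)\,dw .
\]
\end{lemma}

\begin{proof}
By translation we may take $v=0$. Put $z(s)=Z(\bl g_s)$. The points of almost every $\eta$ have distinct norms, and telescoping in order of increasing norm gives
\[
1-\prod_{x\in\eta}g_s(x)=\sum_{w\in\eta}\one_{\|w\|<s}\,(1-g(w))\prod_{x\in\eta\setminus\{w\}}g_{\|w\|}(x).
\]
Integrate this against $W_{\bl}(\eta)\,d\eta$. By \eqref{eqGNZ}, and since $g_{\|w\|}(w)=1$,
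\begin{align*}
z(0)-z(s)&=\int_{\|w\|<s}(1-g(w))\,\bl(w)\,Z(\bl g_{\|w\|}e^{-\phi_w})\,dw\\
&=\int_{\|w\|<s}(1-g(w))\,\rho_{\bl g_{\|w\|}}(w)\,z(\|w\|)\,dw
=\int_0^s h(y)\,z(y)\,dy ,
\end{align*}
where $h(y)$ is the surface integral of $(1-g)\rho_{\bl g_y}$ over the sphere of radius $y$. The function $h$ is integrable because $\rho_{\bl g_y}\le\bl$, and $1\le z\le z(0)$. So $\log z$ is absolutely continuous, with derivative $-h$ almost everywhere. Thus $\log z(0)-\log z(s)=\int_0^s h$. Finally $z(0)=Z(\bl)$, and $z(s)\to Z(\bl g)$ as $s\to\infty$ by dominated convergence.
\end{proof}

Our first use of the lemma is to compare densities.

\begin{prop}\label{propDecay}
Let $\bl,\bl'\le\lam$ be activity functions and let $k\ge0$ be an integer. If $\dist(v_0,\supp(\bl-\bl'))>(k-1)r$, then $|\rho_{\bl}(v_0)-\rho_{\bl'}(v_0)|\le\eps_k$.
\end{prop}

\begin{proof}
For measurable $g:\R^d\to[0,1]$ and $v\in\R^d$, set
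\[
\delta(g,v)=\Big(\sqrt{\rho_{\bl g}(v)}-\sqrt{\rho_{\bl' g}(v)}\Big)^2 .
\]
Both densities lie in $[0,\lam g(v)]$, so
\begin{equation}\label{eqBase}
\delta(g,v)\le\lam g(v).
\end{equation}

Apply Lemma~\ref{lemSweep} with center $v$, activity $\bl g$ and multiplier $e^{-\phi_v}$. The truncation of this multiplier at radius $\|w-v\|$ is
\[
\theta_{v,w}(x)=\exp\big(-\one_{\|x-v\|<\|w-v\|}\,\phi(x-v)\big).
\]
Writing $\|\cdot\|_v$ for the norm of $L^2(f(w-v)\,dw)$, we obtain
\[
\sqrt{\rho_{\bl g}(v)}=\sqrt{\bl(v)g(v)}\;e^{-\|u\|_v^2/2},
\qquad\text{where } u(w)=\sqrt{\rho_{\bl g\theta_{v,w}}(w)} .
\]
The same holds for $\bl'$, with a function $u'$ in place of $u$. The derivative of $s\mapsto e^{-s^2/2}$ is at most $e^{-1/2}$ in absolute value, and $\big|\|u\|_v-\|u'\|_v\big|\le\|u-u'\|_v$. Hence, whenever $\bl(v)=\bl'(v)$,
\begin{equation}\label{eqStep}
\delta(g,v)\le\frac{\lam}{e}\,g(v)\,\|u-u'\|_v^2
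=\frac{\lam}{e}\,g(v)\int_{\R^d}f(w-v)\,\delta(g\theta_{v,w},w)\,dw .
\end{equation}

Starting from $\delta(1,v_0)$, apply \eqref{eqStep} $k$ times and then \eqref{eqBase}. This is allowed because only steps of length at most $r$ contribute, so the points $v_0,\dots,v_{k-1}$ at which we apply \eqref{eqStep} lie outside $\supp(\bl-\bl')$. The multiplier on arrival at $v_j$ is $\prod_{i<j}\theta_{v_i,v_{i+1}}$, and so
\[
\delta(1,v_0)\le\lam\Big(\frac\lam e\Big)^k\int_{(\R^d)^k}\prod_{j=1}^k\Big(f(v_j-v_{j-1})\prod_{i=0}^{j-1}\theta_{v_i,v_{i+1}}(v_j)\Big)\,dv_1\cdots dv_k .
\]
Since $\theta_{v_{j-1},v_j}(v_j)=1$, the integral is exactly $V_k$ from \eqref{eqVk}. Therefore
\[
|\rho_{\bl}(v_0)-\rho_{\bl'}(v_0)|\le2\sqrt{\lam}\,\sqrt{\delta(1,v_0)}\le\eps_k. \qedhere
\]
\end{proof}

\section{Strong spatial mixing}\label{secSSM}

Our second use of Lemma~\ref{lemSweep} compares two projected measures configuration by configuration.

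\begin{lemma}\label{lemRatio}
Let $\bl,\bl'\le\lam$ be activity functions, let $\Lam$ be bounded and measurable, and suppose that $\dist(\Lam,\supp(\bl-\bl'))>kr$ for an integer $k\ge0$. Then $\mu_{\bl'}^\Lam(d\eta)=e^{D(\eta)}\mu_{\bl}^\Lam(d\eta)$ for a function $D$ satisfying
\[
|D(\eta)|\le\eps_k\,\big(|\Lam|+C_\phi\,\#\eta\big).
\]
\end{lemma}

\begin{proof}
Split a configuration into its part $\eta$ inside $\Lam$ and its part $\xi$ outside $\Lam$. Since $\binom nj/n!=1/(j!\,(n-j)!)$, integration over configurations becomes integration against $d\eta\,d\xi$. Integrating out $\xi$ with \eqref{eqSplit} gives the usual formula for the projected measure:
\[
\mu_{\bl}^\Lam(d\eta)=W_{\bl}(\eta)\,\frac{Z(\bl g)}{Z(\bl)}\,d\eta\quad\text{for }\eta\subset\Lam,
\qquad\text{where } g=\one_{\Lam^c}\,e^{-\phi_\eta}.
\]
The same formula holds for $\bl'$, and $W_{\bl}(\eta)=W_{\bl'}(\eta)$ because $\bl=\bl'$ on $\Lam$. By Lemma~\ref{lemSweep} with center $0$, we may therefore take
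\[
D(\eta)=\log\frac{Z(\bl)}{Z(\bl g)}-\log\frac{Z(\bl')}{Z(\bl' g)}
=\int_{\R^d}(1-g(w))\Big(\rho_{\bl g_{\|w\|}}(w)-\rho_{\bl' g_{\|w\|}}(w)\Big)\,dw .
\]
The inequality $1-\prod_i y_i\le\sum_i(1-y_i)$ for $y_i\in[0,1]$ gives
\[
0\le1-g(w)\le\one_\Lam(w)+\sum_{x\in\eta}f(w-x).
\]
So $\int(1-g)\le|\Lam|+C_\phi\,\#\eta$, and only points $w$ within distance $r$ of $\Lam$ contribute to $D(\eta)$. Such a point is at distance more than $(k-1)r$ from $\supp(\bl-\bl')$. The activity functions $\bl g_{\|w\|}$ and $\bl' g_{\|w\|}$ are at most $\lam$ and agree outside that set, so Proposition~\ref{propDecay} bounds the difference of densities by $\eps_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSSM}]
Let $t=\dist(\Lam,\supp(\bl-\bl'))$, and suppose first that $t>kr$. Since $1-e^D\le|D|$, Lemma~\ref{lemRatio} and \eqref{eqMean} show that every event $A$ satisfies
\[
\mu_{\bl}^\Lam(A)-\mu_{\bl'}^\Lam(A)=\int_A(1-e^{D})\,d\mu_{\bl}^\Lam
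\le\eps_k\big(|\Lam|+C_\phi\,\E_{\mu_{\bl}}\#(\bX\cap\Lam)\big)
\le(1+\lam C_\phi)\,\eps_k\,|\Lam| .
\]
Applying this also to the complement of $A$ proves \eqref{eqExplicit}.

Because $\lam<e/\Delta_\phi$, we can choose $q$ with $\sqrt{\lam\Delta_\phi/e}<q<1$. By the definition of $\Delta_\phi$ there is an $M>0$, depending only on $\phi$, $\lam$ and $q$, such that $\eps_k\le Mq^k$ for all $k\ge0$. Set
\[
\alpha=\lam+(1+\lam C_\phi)M/q,\qquad \beta=r^{-1}\log(1/q).
\]
If $0<t<\infty$, then \eqref{eqExplicit} with $k=\lceil t/r\rceil-1$ gives $\|\mu_{\bl}-\mu_{\bl'}\|_\Lam\le\alpha|\Lam|e^{-\beta t}$. If $t=\infty$, the two projected measures are equal. If $t=0$, then after passing to the complement we may assume that $A$ does not contain the empty configuration. By \eqref{eqMean} and Markov's inequality, both $\mu_{\bl}^\Lam(A)$ and $\mu_{\bl'}^\Lam(A)$ then lie in $[0,\lam|\Lam|]$, so they differ by at most $\alpha|\Lam|$.
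\end{proof}

\end{document}
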